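\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27truemm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wtil}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\pr}{pr}
\newcommand{\pCl}[1]{{}_p\!\Cl_{#1}^-}

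\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[The distribution of minus class groups]{On the distribution of minus class groups as Galois modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greither and Kataoka described the minus class groups of abelian CM-extensions up to an equivalence relation, and deduced restrictions on their orders.
We study these modules up to isomorphism and over a fixed base field.
For an odd prime $p$, we fix the maximal subextension of degree prime to $p$, and the local behaviour at the ramified primes that split over the maximal real subfield.
We determine which modules then occur as the $p$-part of the minus class group, and we prove that each has a natural density, given by a formula of Cohen--Lenstra type.
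In particular, the list of orders found by Greither and Kataoka is sharp, already over $\Q$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and $L/K$ an abelian CM-extension, so that $K$ is totally real and $L$ is a CM-field.
We write $L^+$ for the maximal totally real subfield of $L$, and $\pCl{L}$ for the $p$-part of the minus class group.
Let $S(L/K)$ be the set of primes of $K$ that ramify in $L^+/K$ and split in $L/L^+$.

In \cite{GK1}, Greither and Kataoka introduced an equivalence relation $\sim$ on finite Galois modules, under which the cohomologically trivial modules become zero.
In \cite{GK2} they expressed the class of $\pCl{L}$ through the inertia groups and Frobenius elements at $S(L/K)$, and they drew two conclusions.
First, the order of $\pCl{L}$ cannot be arbitrary.
Second, for $\Gal(L^+/K)$ of odd order, every class allowed by their description is realized by some extension.
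The second result was extended to certain nonabelian groups in \cite{GK3}, again up to equivalence.

An equivalence class contains infinitely many modules.
In this paper we determine which of them occur over a given base field, and how often.
We state the consequences for the two problems of \cite{GK2} in \S \ref{ss:1-1} and \S \ref{ss:1-2}, and the general theorem in \S \ref{ss:1-3}.
A $\Gamma$-extension always comes with an identification of its Galois group with $\Gamma$.
All densities of extensions are natural densities with respect to the norm of the conductor.

\subsection{The order of the minus class group}\label{ss:1-1}

Suppose that $L^+/K$ is cyclic of degree $p^r$ with $r \geq 1$, and let $F$ be the quadratic extension of $K$ in $L$.
Assume that $\mu_p \not\subset L$, that $\pCl{F} = 0$, and that $S(L/K)$ consists of one prime, which is totally ramified in $L^+/K$.
By \cite[Theorem 1.1]{GK2}, the integer $\ord_p(\# \Cl_L^-)$ then belongs to
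\begin{equation}\label{eq:list}
\{r, 2r, \dots, pr\} \cup \{pr+1, pr+2, \dots\}.
\end{equation}
On the basis of computations for $p^r = 9$, it is suggested there that this list may be sharp.
We prove that it is, and we find the frequencies.

\begin{thm}\label{thm:order}
Let $F/K$ be a quadratic CM-extension with $F \not\subset K(\mu_p)$ and $\pCl{F} = 0$.
Let $\Gamma = \langle \sigma \rangle$ be cyclic of order $p^r$, and put $\ol{R} = \Z_p[\Gamma]/(N_\Gamma)$, where $N_\Gamma$ is the norm element.
Fix a prime $v$ of $K$ that splits in $F$ and such that $K_v$ has a totally ramified $\Gamma$-extension.
Let $L^+/K$ run over the $\Gamma$-extensions that are totally ramified at $v$ and satisfy $S(L/K) = \{v\}$, where $L = FL^+$.
\begin{itemize}
\item[(1)]
The modules $\pCl{L}$ are exactly the finite modules of the form $\ol{R}/((\sigma-1)x)$ with $x \in \ol{R}$.
The density of such a module is the Haar measure of the set of those $x$ that give rise to it.
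\item[(2)]
Every integer in \eqref{eq:list} occurs as $\ord_p(\# \Cl_L^-)$ with positive density.
For $1 \leq t \leq p-1$, the density of the value $tr$ is $(p-1)/p^t$.
If $r = 2$, the density of the value $2p + t$ is $(t+1)(p-1)^2/p^{p+t+1}$ for every $t \geq 0$.
\end{itemize}
\end{thm}

For instance, if $p^r = 9$, the values $2, 4, 6, 7, 8$ have densities $\frac{2}{3}, \frac{2}{9}, \frac{4}{81}, \frac{8}{243}, \frac{4}{243}$.
The variant of \eqref{eq:list} for several ramified primes is sharp as well (Remark \ref{rem:several}).

\subsection{Realization over a fixed field}\label{ss:1-2}

Let $\Gamma$ be a finite abelian $p$-group.
For a non-trivial subgroup $I \subset \Gamma$ and $\varphi \in \Gamma/I$, put
\[
A_{I, \varphi} = \Z_p[\Gamma/I]/(1 - \varphi^{-1} + \# I).
\]
Following \cite{GK2}, we call an equivalence class {\it admissible} if it is a sum of shifts $\omega^1(A_{I, \varphi})$ (see \S \ref{sec:real}).
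By \cite[Theorem 1.2]{GK2}, each admissible class contains a minus class group, provided that $F$ and $K$ are allowed to vary.
We prescribe $F/K$ as well as the module itself.

\begin{thm}\label{thm:real}
Let $F/K$ be a quadratic CM-extension with $F \not\subset K(\mu_p)$.
For a finite $\Z_p[\Gamma]$-module $M$, the following are equivalent:
\begin{itemize}
\item[(i)]
$M \simeq \pCl{FL^+}$ for a $\Gamma$-extension $L^+/K$ whose inertia groups are cyclic.
\item[(ii)]
$N_\Gamma M \simeq \pCl{F}$, and $M \sim \bigoplus_{i=1}^n \omega^1(A_{I_i, \varphi_i})$ for some $n \geq 0$ and cyclic groups $I_i$.
\end{itemize}
If these conditions hold, there are infinitely many extensions as in {\rm (i)}.
\end{thm}

The condition on inertia groups in (i) is automatic if $K = \Q$ or if $\Gamma$ is cyclic.
Thus, for cyclic $\Gamma$, a module occurs over $F$ if and only if its class is admissible and $N_\Gamma M \simeq \pCl{F}$.
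If $\# \Gamma = p$, only the last condition remains, by \cite[Theorem 4.1]{GK2}.

\subsection{The distribution}\label{ss:1-3}

The Galois group of any abelian CM-extension $L/K$ has the form $\Gamma \times \Delta$, where $\Gamma$ is a $p$-group and $p \nmid \# \Delta$.
We therefore fix a finite abelian $p$-group $\Gamma$ and an abelian CM-extension $F/K$ with group $\Delta$ of order prime to $p$.
Let $j \in \Delta$ be complex conjugation, and put
\[
R = \Z_p[\Gamma \times \Delta]/(1+j), \qquad J = (\gamma - 1 \mid \gamma \in \Gamma) \subset R.
\]
We call a prime of $K$ {\it non-split} if its decomposition group in $\Delta$ contains $j$.

A {\it local datum} consists of a finite set $S_0$ of finite primes of $K$ and, for each $v \in S_0$, a homomorphism $\rho_v: G_v \to \Gamma$ on the absolute Galois group of $K_v$.
Let $\cF$ be the set of surjections $\rho: G_K \to \Gamma$ that restrict to $\rho_v$ for $v \in S_0$ and that ramify outside $S_0$ only at non-split primes.
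For $\rho \in \cF$, let $L_\rho$ be the compositum of $F$ and the field cut out by $\rho$.
We assume throughout that
\begin{equation}\label{eq:hyp}
F \cap K(\mu_p) \text{ is totally real.}
\end{equation}
Without this assumption $\cF$ is finite.
Indeed, a prime that is tamely ramified for $\rho$ splits completely in $K(\mu_p)$, so it cannot be non-split if \eqref{eq:hyp} fails.

In \S \ref{sec:local} we attach to the local datum an $R$-lattice $W$, a finite genus module $\cG$, and a homomorphism $\theta: W \to \cG$.
For a finite $R$-module $M$, let $n(M)$ be the number of pairs $(\iota, y)$ such that
\begin{itemize}
\item
$\iota: \cG \to M/JM$ is an isomorphism of $R$-modules,
\item
$y: W \to M$ is an $R$-homomorphism that lifts $\iota \circ \theta$, and
\item
$y$ induces isomorphisms on the Tate cohomology groups of $\Gamma$.
\end{itemize}
Our main result is the following.

\begin{thm}\label{thm:main}
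For every local datum and every finite $R$-module $M$, the set of $\rho \in \cF$ with $\pCl{L_\rho} \simeq M$ has density
\[
\mu(M) = \frac{n(M)}{\# \Aut_R(M) \cdot (\# JM)^{\# S_0}}
\]
in $\cF$.
This set is empty if $n(M) = 0$.
Moreover, $\cF$ is infinite and $\sum_M \mu(M) = 1$.
\end{thm}

When $S_0 = \emptyset$, we have $W = 0$ and $\cG = \pCl{F}$, and we find the weights of Cohen and Lenstra \cite{CL}, although $p$ divides the degree.

\begin{cor}\label{cor:ct}
Suppose $S_0 = \emptyset$.
Then $M$ occurs if and only if it is cohomologically trivial and $M/JM \simeq \pCl{F}$.
In this case its density is $\# \Aut_R(\pCl{F})/\# \Aut_R(M)$.
\end{cor}

Our results have two limitations.
They concern one prime $p$ at a time and take $F$ as given, so they do not say which modules $\pCl{F}$ occur.
Also, the non-split ramified primes are essential for the proof, so we say nothing about the fields of prime conductor used in the computations of \cite{GK2}.

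\subsection{Related work and the method}

The closest earlier density result known to us is due to Kumar \cite{Ku}, who builds on Kriz--Nordentoft \cite{KN}.
For $\# \Gamma = p$, in families like that of Corollary \ref{cor:ct}, he shows that a positive proportion of the class groups have the smallest possible order.
The distribution of the $p$-class groups of cyclic fields of degree $p$ was determined by Koymans--Pagano \cite{KP} (under GRH) and by Smith \cite{Sm}.
Conjectures for totally real abelian fields were proposed by Liu \cite{Li}.

We use a presentation of $\pCl{L_\rho}$ of the kind constructed by Ritter--Weiss \cite{RW} and Atsuta--Kataoka \cite{AK}.
Ramification at non-split primes does not increase its size, a fact also exploited in \cite{Ku}.
Modulo a power of $p$, the presentation is therefore a polynomial function of $\rho$.
We show that its highest differences are equidistributed, by Poitou--Tate duality and Tchebotarev's theorem.
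The idea of taking iterated differences over grids of primes and controlling them by Frobenius elements is Smith's \cite{Sm}.
Twists that leave a first Selmer group unchanged were used by Morgan \cite{Mo} to vary the Cassels--Tate pairing.
In our situation the highest differences do not depend on the other ramified primes, so no effective form of Tchebotarev's theorem is needed.

\subsection{Organization of this paper}

In \S \ref{sec:local} we define $W$, $\cG$ and $\theta$, and we interpret $\mu$ as the law of a random cokernel.
The presentation is constructed in \S \ref{sec:pres}, and its differences are studied in \S \ref{sec:diff}.
Theorem \ref{thm:main} is proved in \S \ref{sec:dist}.
We deduce Theorem \ref{thm:order} in \S \ref{sec:app} and Theorem \ref{thm:real} in \S \ref{sec:real}.

\section{Local data and the genus module}\label{sec:local}

We keep the notation of \S \ref{ss:1-3}.
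We fix embeddings $G_v \subset G_K$ and a complex conjugation $c \in G_K$.
A cocycle is called {\it normalized} if it vanishes at $c$.
If $c$ acts as $-1$ on a $\Z_p$-module $N$, each class in $H^1(G_K, N)$ contains exactly one normalized cocycle.

Let $\cD$ be a profinite group with a continuous homomorphism to the unit group of a commutative $\Z_p$-algebra $\Lambda$ that is finitely generated as a $\Z_p$-module.
Write $I(\cD)$ for the augmentation ideal of $\Z_p[[\cD]]$.
Then $\Lambda \,\widehat{\otimes}_{\Z_p[[\cD]]}\, I(\cD)$ represents the functor $Z^1(\cD, -)$ of continuous cocycles on compact $\Lambda$-modules.

\subsection{The local lattices}

Given $\rho_v: G_v \to \Gamma$, let $L_v/K_v$ be the extension cut out by $G_v \to \Gamma \times \Delta$.
Let $\cD_v$ be the Galois group over $K_v$ of the maximal unramified extension of $L_v$; it is abelian.
We define $W_v$ as the $R$-module representing $Z^1(\cD_v, -)$, and we put $W = \bigoplus_{v \in S_0} W_v$.
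The $W_v$ are the induced inertial lattices of \cite{RW}.

\begin{lem}\label{lem:W}
The following hold.
\begin{itemize}
\item[(1)]
$W_v$ is a lattice, and $\Q_p \otimes W_v \simeq \Q_p \otimes R$.
\item[(2)]
If $\rho_v$ is unramified or $v$ is non-split, then $W_v \simeq R$.
\end{itemize}
\end{lem}

\begin{proof}
(1)
The group $\cD_v$ is a central extension of $D = \Gal(L_v/K_v)$ by $\widehat{\Z}$.
The associated sequence of modules (see \cite[\S 5.6]{NSW}) gives an exact sequence
\[
0 \to R \otimes_{\Z_p[D]} \Z_p \to W_v \to R \otimes_{\Z_p[D]} I(D) \to 0,
\]
which implies the claim.

(2)
Let $N$ be a finite $R$-module.
If $\rho_v$ is unramified, the inertia group of $\cD_v$ has order prime to $p$, so $H^0(\cD_v, N)$ and $H^1(\cD_v, N)$ have the same order.
If $v$ is non-split, both vanish, since an element of $\cD_v$ acts as $-1$.
In either case $\# \Hom_R(W_v, N) = \# N$.
Hence $W_v$ is cyclic, and it is free by (1).
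\end{proof}

\subsection{The genus module}

For $\rho \in \cF$ and a finite $R$-module $N$, the cohomology of $\Gamma \times \Delta$ in $N$ vanishes, because $j$ acts as $-1$.
So inflation-restriction and class field theory give
\begin{equation}\label{eq:Cl}
\Hom_R(\pCl{L_\rho}, N) = \{ z \in H^1(G_K, N) \mid z|_{G_v} \in H^1(\cD_v, N) \text{ for all finite } v \},
\end{equation}
where $\cD_v$ is formed with $\rho|_{G_v}$.

Suppose that $JN = 0$.
For $v \notin S_0$, the condition at $v$ is unchanged if we replace $\rho|_{G_v}$ by the trivial homomorphism.
Indeed, either the quotient $\cD_v$ of $G_v$ stays the same, or $v$ is non-split and $H^1(\cD_v, N) = 0$ for both choices.
This leads to the following definition.

\begin{defn}
Put $\rho_v = 1$ for $v \notin S_0$.
The {\it genus module} $\cG$ is the finite $R/J$-module that represents the right hand side of \eqref{eq:Cl} on finite $R/J$-modules.
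Restricting the universal normalized cocycle $G_K \to \cG$ to the groups $G_v$ for $v \in S_0$, we obtain $\theta: W \to \cG$.
\end{defn}

Concretely, $\cG$ is the minus part of the Galois group of the largest abelian $p$-extension of $F$ that is unramified outside $S_0$ and becomes unramified over $L_v$ at all primes above $v \in S_0$.

\begin{lem}\label{lem:enlarge}
The number $\mu(M)$ does not change if we add to the local datum a prime $v$ and a homomorphism $\rho_v$ as in Lemma \ref{lem:W}(2).
\end{lem}

\begin{proof}
We have just seen that $\cG$ does not change.
Since $W$ acquires a summand $R$, the number $n(M)$ is multiplied by $\# JM$.
\end{proof}

\subsection{Random cokernels}

The next computation is modelled on Friedman--Washington \cite{FW}.
For a tuple $f$ in a module, $(f)$ denotes the submodule that it generates.

\begin{lem}\label{lem:random}
Put $s = \# S_0$.
Suppose that $\theta$ induces an isomorphism $(W/JW)/(f_0) \simeq \cG$ for some $f_0 \in (W/JW)^s$.
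Let $f \in W^s$ be a Haar-random lift of $f_0$.
Then $W/(f)$ is almost surely finite, and it is isomorphic to $M$ with probability $\mu(M)$.
\end{lem}

\begin{proof}
At a character that is non-trivial on $\Gamma$, the module $JW$ spans $\ol{\Q}_p \otimes W$, so $f$ is almost surely a basis there.
At the other characters, $f_0$ is a basis.
This proves the first claim.

Let $P \subset W$ be a submodule of finite index whose image in $W/JW$ is $(f_0)$.
If $P = (f)$ for some lift $f$, then $P \simeq R^s$ by Lemma \ref{lem:W}(1), so $\hat{H}^*(\Gamma, P) = 0$.
Conversely, suppose $\hat{H}^*(\Gamma, P) = 0$.
Then $P/JP$ is torsion-free, so the map $P/JP \to W/JW$, whose kernel is finite, is injective.
The lifts of $f_0$ in $P^s$ thus form a coset of $(JP)^s$, and all of them generate $P$ by Nakayama's lemma.
As $JW/JP \simeq J(W/P)$, this coset has measure $(\# J(W/P))^{-s}$.

For each pair $(\iota, y)$ counted by $n(M)$, the map $y$ is surjective by Nakayama's lemma.
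Its kernel is a submodule $P$ as above with $\hat{H}^*(\Gamma, P) = 0$ and $W/P \simeq M$.
Each such $P$ arises from exactly $\# \Aut_R(M)$ pairs, and the lemma follows.
\end{proof}

\section{A presentation of the class group}\label{sec:pres}

We use local and global duality in the following form \cite[(7.2.6), (8.6.7), (8.6.10)]{NSW}.
Let $T$ be a possibly infinite set of finite primes containing the $p$-adic ones, and let $G_T$ be the Galois group of the maximal extension of $K$ unramified outside $T$ and infinity.
Let $N$ be a finite $G_T$-module of $p$-power order, and put $N^* = \Hom(N, \mu_{p^\infty})$.
Then the images of $H^1(G_T, N)$ and $H^1(G_T, N^*)$ are exact annihilators under the sum of the local pairings at $T$.
Moreover, the groups of locally trivial classes in $H^2(G_T, N)$ and in $H^1(G_T, N^*)$ are dual to each other.

\subsection{Auxiliary primes}

Put $\Lambda_0 = R/(p, J) = \F_p[\Delta]/(1+j)$, a product of fields.
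We call a finite $G_K$-module {\it odd} if its composition factors are $\Lambda_0$-modules with the action through $\Delta$.
Let $\ell$ be a non-split prime with $\Nm\ell \equiv 1 \pmod p$.
For odd $N$ we have
\begin{equation}\label{eq:silent}
H^i(G_\ell, N) = H^i(G_\ell, N^*) = 0 \qquad (i \geq 0).
\end{equation}
Indeed, for simple $N$ both modules have no invariants, so the claim follows from local duality and the local Euler characteristic formula.

Let $S$ be a finite set of finite primes containing $S_0$, the $p$-adic primes, and the primes ramified in $F$, such that the ring $\cO_S$ of $S$-integers of $K$ is principal.
Let $\Sigma$ be the set of non-split primes $\ell \notin S$ with $\Nm\ell \equiv 1 \pmod p$, and put $\bG = G_{S \cup \Sigma}$.
By \eqref{eq:hyp}, we have $\mu_p \not\subset F$, and for every power $q$ of $p$ the primes $\ell \in \Sigma$ with $\Nm\ell \equiv 1 \pmod q$ have positive density.

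\begin{lem}\label{lem:S}
We can choose $S$, independently of the $\rho_v$, so that the following holds.
Let $N$ be an odd $\bG$-module killed by $p$, on which $G_v \cap G_F$ acts trivially for all $v \in S$.
Then restriction to the primes in $S$ is injective on $H^1(\bG, N)$, $H^1(\bG, N^*)$, and $H^2(\bG, N)$.
\end{lem}

\begin{proof}
Start with any set $S_1$ as above.
Let $B$ run over the simple $\Lambda_0$-modules and their duals.
Each of the finitely many nonzero classes in the groups $H^1(G_{S_1}, B)$ stays nonzero over $F(\mu_p)$.
By Tchebotarev's theorem it is nonzero at some prime outside $S_1$ that splits completely in $F(\mu_p)$.
Let $Q$ be a set of such primes, one for each class, and put $S = S_1 \cup Q$.
A class in $H^1(\bG, B)$ that vanishes at $Q$ is unramified outside $S_1$ by \eqref{eq:silent}, so it is zero.

Now let $N$ be as in the statement.
For $u \in Q$, the group $G_u$ acts trivially on $N$ and $N^*$, so $H^1(G_u, -)$ is left exact on their subquotients.
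By induction on the length, restriction to $Q$ is injective on $H^1(\bG, N)$ and $H^1(\bG, N^*)$.
The claim for $H^2$ follows from duality and \eqref{eq:silent}.
\end{proof}

We fix such a set $S$ and put $s = \# S$.

\subsection{Global and local cocycles}

By a {\it coefficient ring} we mean a quotient $\Lambda$ of $\Z_p[\Pi \times \Delta]/(1+j)$ by an ideal contained in the radical, where $\Pi$ is a finite abelian $p$-quotient of $\bG$.
The group $\bG$ acts on $\Lambda$-modules.
We write $\fm$ for the radical, so $\Lambda/\fm = \Lambda_0$.

Let $X(\Lambda)$ represent the normalized cocycles on $\bG$, and let $Y(\Lambda)$ represent $\bigoplus_{v \in S} Z^1(G_v, -)$.
Both commute with change of rings.
Both are finitely generated, as $H^1(\bG, V) = H^1(G_S, V)$ is finite for simple $V$ by \eqref{eq:silent}.

We shall need to move the decomposition groups.
Let $\cN$ be the kernel of $\bG \to G_S$.
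For $h = (h_v)_v \in \cN^S$, we restrict a cocycle $z$ on $\bG$ to the cocycles $g \mapsto z(h_v g h_v^{-1})$ on $G_v$.
This defines a homomorphism
\[
\pi: Y(\Lambda) \to X(\Lambda),
\]
whose kernel we call $\cK(\Lambda)$.
Both $\pi$ and $\cK(\Lambda)$ depend on $h$.

\begin{prop}\label{prop:pres}
The map $\pi$ is surjective.
The module $\cK(\Lambda)/\fm \cK(\Lambda)$ is isomorphic to $\Lambda_0^s$ and injects into $Y(\Lambda_0)$.
\end{prop}

\begin{proof}
We omit $\Lambda$ from the notation.
Let $V$ be a simple $\Lambda_0$-module.
The map $\Hom(X, V) \to \Hom(Y, V)$ is injective by Lemma \ref{lem:S}, so $\pi$ is surjective.

Given $w: \cK \to V$, form the pushout $0 \to V \to X' \to X \to 0$ of $0 \to \cK \to Y \to X \to 0$.
The map $Y \to X'$ lifts the universal cocycle $\bG \to X$ locally at each $v \in S$.
By Lemma \ref{lem:S}, the obstruction in $H^2(\bG, V)$ to a global lift vanishes.
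A normalized lift splits $X' \to X$, so $w$ extends to $Y$.
Thus
\[
0 \to \Hom(X, V) \to \Hom(Y, V) \to \Hom(\cK, V) \to 0
\]
is exact, which proves the injectivity.

By Lemma \ref{lem:S} and $H^0(G_S, V^*) = 0$, the Poitou--Tate sequence gives $H^2(G_S, V) \simeq \bigoplus_{v \in S} H^2(G_v, V)$.
Let $d$ be the order of this group.
Since complex conjugations act on $V$ as $-1$, the Euler characteristic formulas \cite[(7.3.1), (8.7.4)]{NSW} yield
\[
\# \Hom(X, V) = d \cdot (\# V)^{[K:\Q]}, \qquad \# \Hom(Y, V) = d \cdot (\# V)^{s + [K:\Q]}.
\]
Hence $\# \Hom(\cK, V) = (\# V)^s$ for all $V$.
\end{proof}

By right exactness, a surjection $\Lambda \to \Lambda'$ induces a surjection $\cK(\Lambda) \to \cK(\Lambda')$.
For $\Lambda = R/J$, all cocycles factor through $G_S$ by \eqref{eq:silent}, so $\cK(R/J)$ does not depend on $h$.
We fix an $s$-tuple $f_0$ of generators of $\cK(R/J)$.

\subsection{The random presentation}\label{ss:randpres}

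Let $m \geq 1$, and put $R_\Pi = (\Z/p^m)[\Pi \times \Delta]/(1+j)$.

\begin{defn}
Choose $h \in \cN^S$ according to Haar measure.
Then choose $f \in \cK(R_\Pi)^s$ uniformly among the lifts of $f_0 \bmod p^m$.
We call $f$ the {\it random presentation}.
\end{defn}

Only a finite quotient of $\cN^S$ matters here.
By Proposition \ref{prop:pres}, the image of $f$ generates $\cK(\Lambda)$ for every coefficient ring $\Lambda$ that is a quotient of $R_\Pi$.

Let $\psi_1, \dots, \psi_k: \bG \to \F_p$ be linearly independent characters that factor through $\Pi$ and vanish on $G_v$ for all $v \in S$.
Then
\[
\Lambda_k = \Lambda_0[\eps_1, \dots, \eps_k]/(\eps_1^2, \dots, \eps_k^2)
\]
is a quotient of $R_\Pi$, where $g \in \Pi$ is sent to $\prod_i (1 + \psi_i(g) \eps_i)$.
We have $Y(\Lambda_k) = \Lambda_k \otimes_{\Lambda_0} Y(\Lambda_0)$.
We write
\[
\partial(\psi_1, \dots, \psi_k) \in Y(\Lambda_0)^s
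\]
for the coefficient of $\eps_1 \cdots \eps_k$ in the image of $f$.

\begin{lem}\label{lem:law}
Given $h$, the image of $f$ is uniformly distributed among the tuples in $\cK(\Lambda_k)^s$ that lift $f_0 \bmod p$.
In particular, the law of $\partial(\psi_1, \dots, \psi_k)$ does not depend on $\Pi$.
\end{lem}

\begin{proof}
These tuples form a coset of $\fm \cK(\Lambda_k)^s$ by Proposition \ref{prop:pres}.
The law of $f$ is invariant under translation by $I(\Pi) \cK(R_\Pi)^s$, which maps onto $\fm \cK(\Lambda_k)^s$.
\end{proof}

\section{Higher differences}\label{sec:diff}

Let $q > 1$ be a power of $p$.
A {\it marked prime of level $q$} is a pair $\lambda = (\ell, \xi)$, where $\ell \in \Sigma$ and $\xi: \kappa(\ell)^\times \to \Z/q$ is a surjective homomorphism on the units of the residue field.
Its {\it type} is the induced map $\cO_S^\times \to \Z/q$.

Let $\lambda = (\ell, \xi)$ and $\lambda' = (\ell', \xi')$ have the same type, with $\ell \neq \ell'$.
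Since $\cO_S$ is principal, class field theory provides a unique character
\[
\psi_{\lambda, \lambda'}: \bG \to \Z/q
\]
that vanishes on $G_v$ for $v \in S$, is unramified outside $\{\ell, \ell'\}$, and is given on the local units at $\ell$ and $\ell'$ by $-\xi$ and $\xi'$.

\subsection{An application of Tchebotarev's theorem}\label{ss:cheb}

Let $N$ be a finite module over a coefficient ring, with $pN = 0$.
Let $a: \bG \to N$ be a normalized cocycle whose values generate $N$.
We allow $N = 0$.
Let $\bG$ act on $\wtil{N} = N \oplus \Z/q$ by $g(n, x) = (gn + x a(g), x)$.
We obtain exact sequences
\[
0 \to N \to \wtil{N} \to \Z/q \to 0, \qquad 0 \to \mu_q \to \wtil{N}^* \to N^* \to 0.
\]
Let $U_0$ and $U$ be the subgroups of $\bG$ that act trivially on $F(\mu_q)$ and on $N$ and $\wtil{N}$, respectively.
Then
\begin{equation}\label{eq:full}
a(U_0) = N.
\end{equation}
Indeed, modulo the submodule $a(U_0)$, the cocycle $a$ factors through the abelian group $\bG/U_0$.
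There it vanishes, since it is normalized and $c$ acts as $-1$.

For $\ell \in \Sigma$ we have $H^1(G_\ell, \wtil{N}^*) = K_\ell^\times/q$ by \eqref{eq:silent}.
Let $\cH \subset H^1(\bG, \wtil{N}^*)$ be a finite subgroup such that the localizations $b_\ell$ are classes of units for all $b \in \cH$ and $\ell \in \Sigma$.
A marked prime $\lambda = (\ell, \xi)$ then defines $e_\lambda \in \Hom(\cH, \Z/q)$ by $e_\lambda(b) = \xi(b_\ell)$.

\begin{lem}\label{lem:cheb}
There is a constant $C > 0$ such that, for every $e \in \Hom(\cH, \Z/q)$, the number of marked primes with $\Nm\ell \leq x$ and $e_\lambda = e$ is asymptotic to $Cx/\log x$.
\end{lem}

\begin{proof}
Let $\ell \in \Sigma$ satisfy $\Nm\ell \equiv 1 \pmod q$ and be unramified for $\wtil{N}$ and $\cH$, and let $\phi$ be a Frobenius element at $\ell$.
Then $\phi - 1$ kills $\mu_q$ and is bijective on $N^*$.
So $\wtil{N}^* = \mu_q \oplus (\phi - 1)\wtil{N}^*$, and the projection $\pr$ onto $\mu_q$ depends only on $\phi$ modulo $U$.
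Through the power residue symbol, the markings of $\ell$ correspond to the isomorphisms $\nu: \mu_q \simeq \Z/q$, and we have $e_\lambda(b) = \nu(\pr b(\phi))$.
For $u \in U$ we have $b(u\phi) = b(u) + b(\phi)$.
By Tchebotarev's theorem, it is therefore enough to prove that the homomorphism
\[
U \to \Hom(\cH, \mu_q), \qquad u \mapsto (b \mapsto \pr b(u))
\]
is surjective.
Equivalently, we must show that $\pr b(U) = 0$ implies $b = 0$.

If $\pr b(U) = 0$, then $b(U)$ is a $\bG$-submodule of $\wtil{N}^*$ that meets $\mu_q$ trivially.
For $\beta \in b(U)$ and $g \in U_0$, the element $(g-1)\beta$ lies in $\mu_q$ and equals $\beta(a(g))^{-1}$.
It must be trivial, so $\beta$ vanishes on $N$ by \eqref{eq:full}.
Thus $\beta \in \mu_q$, and we conclude that $b(U) = 0$.
So $b$ comes from $H^1(\bG/U, \wtil{N}^*)$.

The compositum of $F$ and the field cut out by $\wtil{N}$ is a $p$-extension of $F$, so it does not contain $\mu_p$.
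An element of $\bG/U$ that fixes this field and moves $\mu_p$ is central, and it acts on $\wtil{N}^*$ by a scalar that is not $1$ modulo $p$.
Hence $H^1(\bG/U, \wtil{N}^*) = 0$.
\end{proof}

Taking $N = 0$ and $\cH = \cO_S^\times/q$, we see in particular that the types are equidistributed.

\subsection{The key proposition}

Fix $\delta > 0$ and put $\cI_n = \bigl((1+\delta)^n, (1+\delta)^{n+1}\bigr]$.
A {\it cell} of level $q$ and index $n$ is the set of all marked primes of level $q$ with $\Nm\ell \in \cI_n$ and with a given type.
By Lemma \ref{lem:cheb}, the size of a cell tends to infinity with its index.

\begin{prop}\label{prop:key}
Let $k \geq 1$, let $\psi_1, \dots, \psi_{k-1}$ be as in \S \ref{ss:randpres}, and let $\ol{\Theta}$ be a non-trivial complex character of $Y(\Lambda_0)^s$.
Consider the expectation
\[
\mathbf{E}\, \ol{\Theta}\bigl(\partial(\psi_1, \dots, \psi_{k-1}, \psi_{\lambda, \lambda'} \bmod p)\bigr).
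\]
Its average over the pairs $(\lambda, \lambda')$ with $\ell \neq \ell'$ in a cell of level $q$ tends to $0$ as the index of the cell tends to infinity.
\end{prop}

\begin{proof}
Put $\Lambda = \Lambda_{k-1}$ and $\psi = \psi_{\lambda, \lambda'}$.
We apply \S \ref{ss:cheb} to $N = X(\Lambda)$ and its universal cocycle $a$.
We may assume that $\ell$ and $\ell'$ are unramified for $\bG/U$ and for $\psi_1, \dots, \psi_{k-1}$.
Write the image of $f$ in $Y(\Lambda_k)^s$ as $f' + \eps_k f''$ with $f', f'' \in Y(\Lambda)^s$.
The random variable in question is $\Theta_1(f'')$ for a fixed non-trivial character $\Theta_1$ of $Y(\Lambda)^s$.

We condition on $f'$ and on the image of $h$ in $(\bG/U)^S$.
The latter determines $\pi: Y(\Lambda) \to N$.
By Lemma \ref{lem:law}, these data take finitely many values, with probabilities independent of $(\lambda, \lambda')$, and after conditioning $h$ is still uniformly distributed in a coset of $(\cN \cap U)^S$.
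It suffices to treat each value separately.

\underline{Step 1.}
Suppose that $\Theta_1$ is non-trivial on $\cK(\Lambda)^s$.
We have $\eps_k \cK(\Lambda_k) = \eps_k \cK(\Lambda)$, so by Lemma \ref{lem:law} the law of $f''$ is invariant under translation by $\cK(\Lambda)^s$.
The conditional expectation is therefore zero.

From now on we may regard $\Theta_1$ as a character of $N^s$.
We define a character $\Theta_2$ of
\[
\Hom_\Lambda(Y(\Lambda), N) = \bigoplus_{v \in S} Z^1(G_v, N)
\]
by $\Theta_2(z) = \Theta_1(z(f'))$.
It is trivial on the restrictions of normalized global cocycles, since $f' \in \cK(\Lambda)^s$.
The module $Y(\Lambda)$ is projective, and the map $\Lambda^s \to Y(\Lambda)$ given by $f'$ is injective modulo $\fm$, hence split injective.
So $\Theta_2$ is non-trivial.

\underline{Step 2.}
The obstruction to lifting $\psi$ to $H^1(\bG, \wtil{N})$ lies in $H^2(\bG, N)$ and is trivial at $S$.
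By Lemma \ref{lem:S}, there is a cocycle $\wtil{a} = (a', \psi): \bG \to \wtil{N}$, and we may assume $a'(c) = 0$.
The cocycle condition reads
\[
a'(g_1 g_2) = a'(g_1) + g_1 a'(g_2) + \psi(g_2) a(g_1).
\]
It implies that $a + \eps_k(\psi a - a')$ is a normalized cocycle with values in the $\Lambda_k$-module $N \oplus \eps_k N$.
The restriction of this cocycle to $S$ kills $f' + \eps_k f''$.
As $\psi$ vanishes at $S$, the restriction $a'_S$ of $a'$ lies in $\bigoplus_v Z^1(G_v, N)$, and we obtain $\pi(f'') = a'_S(f')$.
Therefore
\begin{equation}\label{eq:theta2}
\Theta_1(f'') = \Theta_2(a'_S).
\end{equation}

\underline{Step 3.}
The coboundaries of $G_v$ with values in $\wtil{N}$ lie in $Z^1(G_v, N)$.
Suppose that $\Theta_2$ is non-trivial on them for some $v \in S$.
If we multiply $h_v$ on the left by $u \in \cN \cap U$, the $v$-component of $a'_S$ changes by the coboundary of $-\wtil{a}(u)$.
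The restriction of $\wtil{a}$ to $\cN \cap U$ is a homomorphism, and its image is a submodule of $\wtil{N}$.
This image surjects onto $\Z/q$, because $\cN \cap U$ contains the inertia group at $\ell$.
By \eqref{eq:full}, it is then all of $\wtil{N}$.
So the conditional expectation of \eqref{eq:theta2} is again zero.

\underline{Step 4.}
In the remaining case, $\Theta_2$ is a non-trivial character of $\bigoplus_{v \in S} H^1(G_v, N)$ that kills $H^1(\bG, N)$ and each of the classes $a|_{G_v}$.
By duality and \eqref{eq:silent}, it is given by pairing with a nonzero class $\ol{b} \in H^1(\bG, N^*)$.

The connecting map $H^1(G_v, N^*) \to H^2(G_v, \mu_q)$ is dual to the map $\Z/q \to H^1(G_v, N)$ that sends $1$ to $a|_{G_v}$.
So the image of $\ol{b}$ in $H^2(\bG, \mu_q)$ is locally trivial.
It vanishes by duality, since $\cO_S$ is principal.
Thus $\ol{b}$ lifts to $b \in H^1(\bG, \wtil{N}^*)$.
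After changing $b$ by the Kummer class of an $(S \cup \Sigma)$-unit, we may assume that all its localizations at $\Sigma$ are classes of units.
Note that $b$ does not depend on $(\lambda, \lambda')$.

Since $H^0(\bG, N^*) = 0$, the group $\cO_S^\times/q$ embeds into $H^1(\bG, \wtil{N}^*)$.
Let $\cH$ be generated by this group and $b$.
The local pairings of $\wtil{a}$ and $b$ sum to zero, and the only primes of $\Sigma$ that contribute are $\ell$ and $\ell'$.
Hence, for a fixed primitive complex $q$-th root of unity $\zeta$,
\[
\Theta_2(a'_S) = \zeta^{e_\lambda(b) - e_{\lambda'}(b)}.
\]
As $\lambda$ runs over a cell of large index, Lemma \ref{lem:cheb} shows that $e_\lambda$ becomes equidistributed among the homomorphisms with a given restriction to $\cO_S^\times/q$.
We have $b \notin \cO_S^\times/q$ because $\ol{b} \neq 0$.
So the average of $\zeta^{e_\lambda(b)}$ tends to $0$.
The proportion of pairs with $\ell = \ell'$ also tends to $0$, and the proposition follows.
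\end{proof}

\section{The distribution theorem}\label{sec:dist}

\subsection{Counting characters}

Let $\Xi$ be the set of finitely supported families $\xi = (\xi_\ell)_{\ell \in \Sigma}$ of homomorphisms $\xi_\ell: \kappa(\ell)^\times \to \Gamma$.
The {\it height} of $\xi$ is the product of the norms of the primes in its support.
Let $\Xi(x)$ be the set of families of height at most $x$.

Fix homomorphisms $\rho_v: G_v \to \Gamma$ for all $v \in S$.
Let $\cF'$ be the set of all homomorphisms $\rho: \bG \to \Gamma$, surjective or not, with these restrictions.
Since $\cO_S$ is principal, class field theory identifies $\cF'$ with a fibre of the map
\[
\Xi \to \Hom(\cO_S^\times, \Gamma), \qquad \xi \mapsto \prod_\ell \xi_\ell|_{\cO_S^\times}.
\]
Put $\cF'(x) = \cF' \cap \Xi(x)$ and $w(\ell) = \# \Hom(\kappa(\ell)^\times, \Gamma) - 1$.
We assume $\Gamma \neq 1$; this is understood in the claim of Theorem \ref{thm:main} that $\cF$ is infinite, and the other claims are obvious for $\Gamma = 1$.

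\begin{lem}\label{lem:count}
The following hold.
\begin{itemize}
\item[(1)]
$\# \Xi(x)$ is asymptotic to $C x (\log x)^{\alpha - 1}$ for some $C, \alpha > 0$.
\item[(2)]
As $x \to \infty$, any finitely many components $\xi_\ell$ of a random element of $\Xi(x)$ become independent, and $\xi_\ell$ takes each non-trivial value with probability $1/(\Nm\ell + w(\ell))$.
\item[(3)]
$\# \cF'(x)/\# \Xi(x)$ tends to $1/\# \Hom(\cO_S^\times, \Gamma)$.
\item[(4)]
The surjective homomorphisms have density one in $\cF'$.
\end{itemize}
\end{lem}

\begin{proof}
We use the following consequence of the Selberg--Delange method (see \cite{Se} and \cite[Chapter II.5]{Te}).
Let $w'$ be a real function on the primes of $K$ that, outside a finite set, depends only on the Frobenius class in some finite Galois extension, and let $\alpha'$ be its mean.
Then the sum of $\prod_{\ell \mid \mathfrak{a}} w'(\ell)$ over the squarefree ideals $\mathfrak{a}$ of norm at most $x$ is $(C' + o(1)) x (\log x)^{\alpha' - 1}$.
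If $w' \geq 0$ and $\alpha' > 0$, then $C' > 0$, and setting $w'(\ell) = 0$ at one prime divides $C'$ by $1 + w'(\ell)/\Nm\ell$.

Applying this to $w$, extended by zero outside $\Sigma$, we obtain (1) and (2).
For a non-trivial character $\vartheta$ of $\Hom(\cO_S^\times, \Gamma)$, put $w_\vartheta(\ell) = \sum_{\xi_\ell \neq 1} \vartheta(\xi_\ell|_{\cO_S^\times})$.
This is $w(\ell)$ or $-1$, according to power residue conditions on certain $S$-units.
It is $-1$ on a set of positive density, because the types are equidistributed.
So its mean is less than $\alpha$, and (3) follows by orthogonality.

For $\gamma \neq 1$, the sum of $1/\Nm\ell$ over the $\ell \in \Sigma$ for which $\kappa(\ell)^\times$ surjects onto $\langle \gamma \rangle$ diverges.
By (2), almost every family has a component with image $\langle \gamma \rangle$.
Together with (3), this gives (4).
\end{proof}

\subsection{Equidistribution of the presentation}

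Fix $m \geq 1$.
Let $Y$ be the $R/p^m$-module representing $\bigoplus_{v \in S} Z^1(G_v, -)$, where $G_v$ acts through $\rho_v$ and $\Delta$.
For given $x$, let $\Pi$ be a finite abelian $p$-quotient of $\bG$ through which all $\rho \in \cF'(x)$ factor, and let $f$ be the random presentation over $R_\Pi$.
Each $\rho \in \cF'(x)$ defines a ring homomorphism $R_\Pi \to R/p^m$.
This sends $f$ to a tuple $f_\rho \in Y^s$, which lies in the coset of $JY^s$ formed by the lifts of $f_0$.

\begin{prop}\label{prop:equi}
Choose $\rho \in \cF'(x)$ uniformly and independently of $f$.
As $x \to \infty$, the law of $f_\rho$ tends to the uniform law on this coset.
\end{prop}

\begin{proof}
Let $\Theta$ be a character of $Y^s$ that is non-trivial on $JY^s$.
We have to show that $\mathbf{E}\, \Theta(f_\rho) \to 0$.

\underline{Step 1.}
Let $k \geq 1$ be maximal such that $\Theta$ is non-trivial on $J^k Y^s$.
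There are $\gamma_1, \dots, \gamma_k \in \Gamma$ such that
\[
\ol{\Theta}(z) = \Theta\bigl((\gamma_1 - 1) \cdots (\gamma_k - 1) z\bigr)
\]
is a non-trivial character of $Y^s/JY^s$.
Since $\gamma_1^p - 1 \equiv p(\gamma_1 - 1)$ modulo $J^2$, we may replace $\gamma_1$ by a power so that $\ol{\Theta}$ has order $p$.
Then $\ol{\Theta}$ is a non-trivial character of $Y(\Lambda_0)^s$.
Let $q_i$ be the order of $\gamma_i$.
We identify a marked prime $(\ell, \xi)$ of level $q_i$ with the component $\xi_\ell = \gamma_i^{\xi}$, whose image is $\langle \gamma_i \rangle$.

\underline{Step 2.}
Let $0 < \delta < 1$.
We choose, one after the other, disjoint finite intervals of integers $B_1, \dots, B_k$ with the following properties.
\begin{itemize}
\item[(a)]
Outside a subset of $\Xi$ of density at most $\delta$, each $\cI_n$ with $n \in B_i$ contains the norm of at most one prime of the support of $\xi$, and for at least one of these primes $\xi_\ell$ has image $\langle \gamma_i \rangle$.
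\item[(b)]
In each cell of level $q_i$ and index in $B_i$, the pairs with $\ell = \ell'$ have proportion at most $\delta$.
\item[(c)]
The average in Proposition \ref{prop:key} has absolute value at most $\delta$ for each cell of level $q_k$ and index in $B_k$, whenever every $\psi_i$ with $i < k$ is the reduction modulo $p$ of a character $\psi_{\lambda, \lambda'}$ from a cell of level $q_i$ and index in $B_i$.
\end{itemize}
We have $\sum_{\Nm\ell \in \cI_n} 1/\Nm\ell = O(1/n)$, and $\sum 1/n^2$ converges.
So, by Lemma \ref{lem:count}(2), the first condition in (a) fails with density at most $\delta/2$ once $\min B_i$ is large.
Properties (b) and (c) also hold once $\min B_i$ is large; in (c), only finitely many tuples $(\psi_1, \dots, \psi_{k-1})$ are involved.
Taking $\max B_i$ large then secures the second condition in (a), as in the proof of Lemma \ref{lem:count}(4).

\underline{Step 3.}
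Call $\rho \in \cF'$ good if it satisfies the conditions in (a) for all $i$.
For good $\rho$, let $\lambda_i$ be the component with image $\langle \gamma_i \rangle$ that has the smallest index in $B_i$, and let $Z_i$ be its cell.
If we replace each $\lambda_i$ by any element of $Z_i$, we stay in $\cF'$, because the types are preserved.
The new element is good and has the same cells.
So the good elements are partitioned into {\it grids}, each parametrized by a product $Z_1 \times \dots \times Z_k$.

On a grid the height varies by a factor of at most $(1 + \delta)^k$.
By Lemma \ref{lem:count}(1) and (3), for large $x$ the grids contained in $\cF'(x)$ cover all of $\cF'(x)$ except for a proportion $O(\delta)$.
The implied constant is independent of $\delta$.

\underline{Step 4.}
Consider a grid contained in $\cF'(x)$.
Take two points $(\lambda_i)_i$ and $(\lambda'_i)_i$ of it with $\ell_i \neq \ell'_i$ for all $i$.
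Let $\rho$ be the first point, and put $\psi_i = \psi_{\lambda_i, \lambda'_i}$.
The vertices of the cube spanned by the two points are
\[
\rho_\omega = \rho \prod_i \gamma_i^{\omega_i \psi_i} \qquad (\omega \in \{0, 1\}^k).
\]
Let $E = \prod_i \langle \tau_i \rangle$, where $\tau_i$ has order $q_i$.
The homomorphism $(\rho, \prod_i \tau_i^{\psi_i}): \Pi \to \Gamma \times E$ sends $f$ to a tuple over $(R/p^m)[E]$.
As the $\psi_i$ vanish at $S$, this tuple lies in $Y^s \otimes \Z[E]$, and we can write it as
\[
\sum_{0 \leq d_i < q_i} z_{d_1, \dots, d_k} (\tau_1 - 1)^{d_1} \cdots (\tau_k - 1)^{d_k}, \qquad z_{d_1, \dots, d_k} \in Y^s.
\]
Substituting $\gamma_i^{\omega_i}$ for $\tau_i$ gives $f_{\rho_\omega}$.
Reducing modulo $(p, J)$ and substituting $1 + \eps_i$ for $\tau_i$ gives the image of $f$ over $\Lambda_k$.
Since $\Theta$ is trivial on $J^{k+1} Y^s$, we obtain
\begin{equation}\label{eq:cube}
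\prod_\omega \Theta(f_{\rho_\omega})^{(-1)^{k - |\omega|}} = \ol{\Theta}(z_{1, \dots, 1}) = \ol{\Theta}\bigl(\partial(\psi_1 \bmod p, \dots, \psi_k \bmod p)\bigr).
\end{equation}

Let $A$ be the average of $\Theta(f_\rho)$ over the grid.
By $k$ applications of the Cauchy--Schwarz inequality, $|A|^{2^k}$ is at most the average of the left hand side of \eqref{eq:cube} over all pairs of points.
Taking the expectation over $f$ and using (b) and (c), we find
\[
|\mathbf{E} A|^{2^k} \leq \mathbf{E} |A|^{2^k} \leq (k+1) \delta.
\]
By Step 3, it follows that $\limsup_{x \to \infty} |\mathbf{E}\, \Theta(f_\rho)| = O(\delta^{1/2^k})$.
As $\delta$ is arbitrary, this completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Every $\rho \in \cF$ factors through $\bG$.
We divide $\cF$ into finitely many parts according to the restrictions $\rho_v$ for $v \in S \setminus S_0$, which are as in Lemma \ref{lem:W}(2).
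By Lemma \ref{lem:enlarge}, it is enough to treat each part, so we may assume $S_0 = S$.
Then $\cF$ is the set of surjective elements of $\cF'$, and the norm of the conductor is a constant multiple of the height.
In particular, $\cF$ is infinite by Lemma \ref{lem:count}.

The module $W$ is a quotient of the module representing $\bigoplus_{v \in S} Z^1(G_v, -)$.
The classes in \eqref{eq:Cl} come from $\bG$, and for such classes the conditions outside $S$ are automatic by \eqref{eq:silent}.
Comparing the represented functors, we see that $\theta$ induces $(W/JW)/(f_0) \simeq \cG$, and that for $\rho \in \cF$ and every value of $f$ we have
\begin{equation}\label{eq:coker}
\pCl{L_\rho}/p^m \simeq (W/p^m)/(f_\rho).
\end{equation}
Here $f_0$ and $f_\rho$ also denote their images.

Choose $m$ with $p^{m-1} M = 0$.
By Nakayama's lemma, a finitely generated $R$-module is isomorphic to $M$ if and only if its reduction modulo $p^m$ is.
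So the formula for the density follows from \eqref{eq:coker}, Proposition \ref{prop:equi}, and Lemmas \ref{lem:count}(4) and \ref{lem:random}.
If $M$ occurs for a single $\rho$, then \eqref{eq:coker} exhibits a lift of $f_0$ modulo $p^m$ with cokernel $M$, so $\mu(M) > 0$.
Finally, $\sum_M \mu(M) = 1$ by Lemma \ref{lem:random}.
\qed

\section{Concrete applications}\label{sec:app}

Let $F/K$ and $\Gamma = \langle \sigma \rangle$ be as in Theorem \ref{thm:order}.
Then $R = \Z_p[\Gamma]$, and \eqref{eq:hyp} holds.
Put $T = \sigma - 1$, so that multiplication by $T$ gives $\ol{R} \simeq J$.

\subsection{Computation of the cokernel}\label{ss:coker}

Let $S_0 = \{v_1, \dots, v_n\}$ consist of primes that split in $F$, and suppose that each $\rho_{v_i}$ is surjective on inertia.
Then $\cD_{v_i} = \Gamma \times \widehat{\Z}$, where the second factor is generated by the Frobenius lift $\phi_i$ in the kernel of $\rho_{v_i}$.
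A cocycle on this group consists of a cocycle on $\Gamma$ and a $\Gamma$-invariant element.
Hence
\[
W = J^n \oplus \Z_p^n, \qquad W/JW = \Gamma^n \oplus \Z_p^n.
\]
Both $\pCl{F}$ and $(\Z_p \otimes \cO_F^\times)^-$ vanish, so $\theta$ maps $\Gamma^n$ isomorphically onto $\cG$ by class field theory.
Thus $\theta$ identifies $\cG$ with the quotient of $W/JW$ by the $n$ elements $(-\theta(\phi_i), \phi_i)$.
A lift of these has the form $(T x_i, \phi_i)$, where the $x_i$ are the columns of a matrix $\mathbf{x} \in M_n(\ol{R})$ whose reduction modulo $T$ is prescribed.
Eliminating the $\phi_i$, which are killed by $T$, we find the cokernel
\begin{equation}\label{eq:model}
\ol{R}^n/T \mathbf{x} \ol{R}^n.
\end{equation}
By Theorem \ref{thm:main} and Lemma \ref{lem:random}, the class groups are distributed like \eqref{eq:model}, with $\mathbf{x}$ Haar-random in its class modulo $T$.

Now twist $\rho_{v_i}$ by the $p^r$ unramified homomorphisms $G_{v_i} \to \Gamma$.
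This leaves $\cD_{v_i}$ and $\cG$ unchanged, and it multiplies $\phi_i$ by each element of the inertia group in turn.
So the $i$-th diagonal entry of $\mathbf{x}$ runs once through $\ol{R}/T = \Z/p^r$, while the other entries stay the same modulo $T$.
The twists have the same conductor, so by Lemma \ref{lem:count} the corresponding families are asymptotically of equal size.

\subsection{Proof of Theorem \ref{thm:order}}

For $n = 1$, the discussion in \S \ref{ss:coker} proves (1).

For $1 \leq i \leq r$, let $\nu_i(x)$ be the normalized valuation of the image of $x$ in $\Z_p[\zeta_{p^i}]$, where $\sigma \mapsto \zeta_{p^i}$.
Since $\ol{R}$ has finite index in the product of these rings, we have
\[
\ord_p \#\bigl(\ol{R}/(Tx)\bigr) = r + \sum_{i=1}^r \nu_i(x).
\]
All these rings have the common quotient $\F_p[T]/(T^{p-1})$.
If the image of $x$ there has $T$-adic order $t - 1 < p - 1$, then $\nu_i(x) = t - 1$ for all $i$, and the value is $tr$.
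This happens with probability $(p-1)/p^t$.
If the image is zero, then $\nu_i(x) \geq p-1$ for all $i$, and the value is at least $pr$.
So far this is the dichotomy found in \cite[\S 3.2]{GK2}.

The value $pr$ is attained by $x = T^{p-1}$.
For $t \geq 1$, take
\[
x = 1 + \sigma + \dots + \sigma^{p-1} + T^{p-1+t}.
\]
Then $\nu_1(x) = p - 1 + t$ and $\nu_i(x) = p-1$ for $i \geq 2$, so the value is $pr + t$.
Each value is attained on an open set of $x$, and hence with positive density.

If $r = 2$, then $\ol{R}$ is the fibre product of $\Z_p[\zeta_p]$ and $\Z_p[\zeta_{p^2}]$ over $\F_p[T]/(T^{p-1})$.
The image of $x$ in the last ring vanishes with probability $p^{1-p}$.
In that case $\nu_1(x) - (p-1)$ and $\nu_2(x) - (p-1)$ are independent, and each equals $d \geq 0$ with probability $(p-1)/p^{d+1}$.
Summing over the pairs with sum $t$ gives the last formula in (2).
\qed

\begin{rem}\label{rem:several}
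For $n$ totally ramified primes, \cite[Remark 3.7]{GK2} states that $\ord_p(\# \Cl_L^-)$ lies in the translate of \eqref{eq:list} by $r(n-1)$.
This is also sharp, for any fixed $v_1, \dots, v_n$ as in \S \ref{ss:coker}.
Indeed, the order of \eqref{eq:model} has valuation $rn + \sum_i \nu_i(\det \mathbf{x})$, and the diagonal of $\mathbf{x}$ is unrestricted.
We can choose the first $n-1$ diagonal entries so that the proper leading principal minors are units, and the last one then makes $\det \mathbf{x}$ arbitrary.
\end{rem}

\section{The realizability problem}\label{sec:real}

In this section $F/K$ is quadratic with $F \not\subset K(\mu_p)$, so $R = \Z_p[\Gamma]$.

\subsection{From equivalence to a homomorphism}

We recall what we need about $\sim$.
For a finite module $M$, let $\Phi(M)$ be the kernel of a surjection from a free module of finite rank onto $M$, taken up to free summands.
Then $M \sim M'$ if and only if $\Phi(M) = \Phi(M')$ \cite[Theorem 4.2]{GK1}.
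The shift is characterized by $\Phi(\omega^1(M)) = \Omega \Phi(M)$, where $\Omega$ is the first syzygy of a lattice \cite[Lemma 2.4]{GK2}.

Let $I_i = \langle \tau_i \rangle$ and $\varphi_i$ be as in Theorem \ref{thm:real}(ii).
Put $\cD_i = I_i \times \widehat{\Z}$, and map it to $\Gamma$ by sending the generator $\phi_i$ of $\widehat{\Z}$ to a lift $\wtil{\varphi}_i$ of $\varphi_i$.
Let $W_i$ represent $Z^1(\cD_i, -)$, and put $W = \bigoplus_i W_i$.
The proof of Lemma \ref{lem:W}(1) applies to $W_i$.

\begin{lem}\label{lem:adm}
If $M \sim \bigoplus_i \omega^1(A_{I_i, \varphi_i})$, there is a homomorphism $y: W \to M$ that induces isomorphisms on Tate cohomology.
\end{lem}

\begin{proof}
As in \cite{AK}, consider the map $W_i \to R$ given by the cocycle
\[
\tau_i \mapsto \tau_i - 1, \qquad \phi_i \mapsto \wtil{\varphi}_i - 1 + N_{I_i} \wtil{\varphi}_i.
\]
Its cokernel is the finite module $A_{I_i, \varphi_i}$, so it is injective by comparison of ranks.
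Hence $\Phi(M) = \Omega W$, and there are exact sequences
\[
0 \to \cL \to R^b \to W \to 0, \qquad 0 \to \cL \to R^{b'} \to M \to 0
\]
with the same lattice $\cL$.
Since $W$ is a lattice, $\Ext^1_R(W, R) = 0$.
So the identity of $\cL$ extends to a map $R^b \to R^{b'}$, which induces the required $y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:real}}

Assume (i) and put $L = FL^+$.
The equivalence in (ii) is \cite[Lemma 2.5 and Corollary 2.12]{GK2}.
The norm $\pCl{L} \to \pCl{F}$ is surjective, because $j$ acts trivially on $\Gal(L/F)$.
The natural map $\pCl{F} \to \pCl{L}$ is injective, because $(\Z_p \otimes \cO_L^\times)^- = 0$.
Hence $N_\Gamma M \simeq \pCl{F}$.

Now assume (ii).
We construct a local datum with $n(M) > 0$.

\underline{Step 1.}
Take $y$ as in Lemma \ref{lem:adm}, and put $B = M/JM$.
We have $W/JW = \bigoplus_i (I_i \times \Z_p)$.
Let $t_i, b_i \in B$ be the images of $\tau_i, \phi_i$.
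The torsion subgroup $\bigoplus_i I_i = \hat{H}^{-1}(\Gamma, W)$ maps isomorphically onto $\hat{H}^{-1}(\Gamma, M)$, which is the kernel of $B \to N_\Gamma M$.
So, putting $B_i = B/\langle t_{i+1}, \dots, t_n \rangle$, we have $B_0 \simeq \pCl{F}$ and $B_n = B$.
Let $q > 1$ be a power of $p$ that kills $B$ and $\Gamma$.

\underline{Step 2.}
We construct inductively primes $v_i$ of $K$, split in $F$ and with $\Nm v_i \equiv 1 \pmod q$, together with a generator $\wtil{\tau}_i$ of tame inertia and a Frobenius lift $\wtil{\phi}_i$ at a prime of $F$ above $v_i$.
At the same time we construct surjections $\alpha_i: G_F \to B_i$ that factor through the minus part of $G_F^{\mathrm{ab}}$, are unramified outside $v_1, \dots, v_i$, and satisfy
\begin{equation}\label{eq:alpha}
\alpha_i(\wtil{\tau}_l) = t_l, \qquad \alpha_i(\wtil{\phi}_l) = b_l \qquad (l \leq i).
\end{equation}
The Artin map gives $\alpha_0$.

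Suppose that $\alpha_{i-1}$ is given.
Choose a finite set $S' \supset \{v_1, \dots, v_{i-1}\}$ of split primes, and a prime of $F$ above each, such that the chosen primes generate $\pCl{F}$.
Put $\mathcal{E} = (\Z_p \otimes \cO_{F, S'}^\times)^-$.
At each chosen prime, lift the local component of $\alpha_{i-1}$ to a homomorphism $\beta_v: K_v^\times \to B_i$.
We do this according to \eqref{eq:alpha} at $v_1, \dots, v_{i-1}$, which is possible since $\Nm v_l \equiv 1 \pmod q$, and we take unramified lifts at the other primes.
By reciprocity, $\beta = \sum_v \beta_v$ maps $\mathcal{E}$ into $\langle t_i \rangle$.

Put $q' = \# I_i$ and identify $\langle t_i \rangle \subset B_i$ with $\mu_{q'}$.
Since $\mu_p \not\subset F$, adjoining the $q'$-th roots of $\mathcal{E}$ to $F(\mu_q)$ gives an extension with group $\Hom(\mathcal{E}, \mu_{q'})$.
The map $\alpha_{i-1}$ stays surjective over $F(\mu_q)$, because $F(\mu_q)/K$ is abelian.
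The two resulting extensions of $F(\mu_q)$ are linearly disjoint, since $\Gal(F(\mu_q)/F)$ acts on their groups by the cyclotomic character and trivially, respectively.
Tchebotarev's theorem thus provides a prime $\mathfrak{v}$ of $F$ of degree one, unramified over $\Q$ and not above $S'$, such that
\begin{itemize}
\item
$\mathfrak{v}$ splits completely in $F(\mu_q)$,
\item
$\alpha_{i-1}$ sends its Frobenius to $b_i$, and
\item
the $q'$-th power residue symbol $\xi: \kappa(\mathfrak{v})^\times \to \langle t_i \rangle$ at a suitable prime of $F(\mu_q)$ above it equals $-\beta$ on $\mathcal{E}$.
\end{itemize}
Let $v_i$ be the prime below $\mathfrak{v}$.
By class field theory, $\beta$ and $\xi$ define a lift $\alpha_i$ of $\alpha_{i-1}$ whose inertia group at $\mathfrak{v}$ is $\langle t_i \rangle$.
We can therefore choose $\wtil{\tau}_i$ and $\wtil{\phi}_i$ so that \eqref{eq:alpha} holds.

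\underline{Step 3.}
Put $S_0 = \{v_1, \dots, v_n\}$, and define $\rho_{v_i}$ by $\wtil{\tau}_i \mapsto \tau_i$ and $\wtil{\phi}_i \mapsto \wtil{\varphi}_i$.
Then $\cD_{v_i} = \cD_i$.
The map $\alpha_n$ induces a surjection $\iota: \cG \to B$, and $y$ lifts $\iota \circ \theta$ by \eqref{eq:alpha}.
Since
\[
\# \cG \leq \# \pCl{F} \cdot \prod_i \# I_i = \# B,
\]
the map $\iota$ is an isomorphism, so $\mu(M) > 0$.

By Lemma \ref{lem:enlarge}, we may add the $p$-adic primes to $S_0$, with $\rho_v = 1$.
Theorem \ref{thm:main} now gives infinitely many $\Gamma$-extensions $L^+/K$ with $\pCl{FL^+} \simeq M$.
They are tamely ramified, so their inertia groups are cyclic.
This completes the proof of Theorem \ref{thm:real}.
\qed

\begin{thebibliography}{99}

\bibitem{AK}
M.~Atsuta and T.~Kataoka,
Fitting ideals of class groups for CM abelian extensions,
{\it Algebra Number Theory} 17 (2023).

\bibitem{CL}
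H.~Cohen and H.~W.~Lenstra, Jr.,
Heuristics on class groups of number fields,
in {\it Number theory, Noordwijkerhout 1983}, Lecture Notes in Math. 1068, Springer, 1984.

\bibitem{FW}
E.~Friedman and L.~C.~Washington,
On the distribution of divisor class groups of curves over a finite field,
in {\it Th\'eorie des nombres (Quebec, 1987)}, de Gruyter, 1989.

\bibitem{GK1}
C.~Greither and T.~Kataoka,
Fitting ideals and various notions of equivalence for modules,
{\it Manuscripta Math.} 173 (2024).

\bibitem{GK2}
C.~Greither and T.~Kataoka,
On the Galois module structure of minus class groups,
arXiv:2404.11823.

\bibitem{GK3}
C.~Greither and T.~Kataoka,
Determining class groups as Galois modules up to equivalence for some nonabelian extensions,
arXiv:2508.15242.

\bibitem{KP}
P.~Koymans and C.~Pagano,
On the distribution of $\Cl(K)[l^\infty]$ for degree $l$ cyclic fields,
{\it J. Eur. Math. Soc.} 24 (2022).

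\bibitem{KN}
D.~Kriz and A.~C.~Nordentoft,
Horizontal $p$-adic $L$-functions,
preprint.

\bibitem{Ku}
A.~Kumar,
Horizontal Iwasawa theory and applications,
arXiv:2612.08228.

\bibitem{Li}
Y.~Liu,
On the distribution of class groups of abelian extensions,
arXiv:2411.19318.

\bibitem{Mo}
A.~Morgan,
Hasse principle for Kummer varieties in the case of generic $2$-torsion,
arXiv:2309.02374.

\bibitem{NSW}
J.~Neukirch, A.~Schmidt, and K.~Wingberg,
{\it Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem{RW}
J.~Ritter and A.~Weiss,
A Tate sequence for global units,
{\it Compositio Math.} 102 (1996).

\bibitem{Se}
J.-P.~Serre,
Divisibilit\'e de certaines fonctions arithm\'etiques,
{\it Enseign. Math.} 22 (1976).

\bibitem{Sm}
A.~Smith,
The distribution of $\ell^\infty$-Selmer groups in degree $\ell$ twist families I,
arXiv:2207.05674.

\bibitem{Te}
G.~Tenenbaum,
{\it Introduction to analytic and probabilistic number theory}, 3rd ed., Amer. Math. Soc., 2015.

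\end{thebibliography}

\end{document}
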